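\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nR}{\mathrm{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Invariance of the higher order Kirk invariants, without moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the higher order Kirk invariants of Audoux, Meilhan and
Yasuhara are link-homotopy invariants of link maps of $2$-spheres in $S^4$, for any
number of components. No diagram is used, and link-homotopies are not decomposed into
moves. The main point is that a relation in the fundamental group of a complement is
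carried by a compact disk, and so survives small perturbations. This makes the
invariants locally constant along a link-homotopy.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{link map} is a continuous map
$f:S^2_1\sqcup\dots\sqcup S^2_n\to S^4$ under which no two of the spheres meet, and a
\emph{link-homotopy} is a homotopy that keeps this property. The relation comes from
Milnor's work on classical links \cite{Milnor1}. Fenn and Rolfsen \cite{FR} showed that
two spheres cannot always be pulled apart in this way. Kirk \cite{Kirk} then defined an
invariant for $n=2$: he counts with signs the double points of one component, sorted by
the linking number of their double point loops with the other. Schneiderman and Teichner
\cite{ST} proved that this count classifies $2$-component link maps.

For arbitrary $n$, Audoux, Meilhan and Yasuhara \cite{AMY} replace the linking number by
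the class of the loop in the reduced group of the complement of the other components.
They obtain an invariant $S_i$ of based link maps, and derive from it residue classes and
multisets that need no basing. Their invariance theorems are recalled below as Theorems
\ref{th:based}, \ref{th:kappa} and \ref{th:K}. The proof in \cite{AMY} goes through
cut-diagrams. It relies on Roseman's theorem \cite{Roseman}, on its singular extension
\cite{AMW}, and on a presentation of reduced groups from \cite{AMYcut}, and it examines
seven topological and four self-singular moves.

\medskip

Our aim is to prove the same theorems by a compactness argument. The reduced group is
generated by meridians, so a loop near the $i$th component equals some word in the
meridians of the others. This equality is witnessed by a disk in the complement. The disk
also misses every nearby link map, so the loop is given by \emph{the same word} for all of
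them. Hence the covering space in which double points are counted does not change under
perturbation. The counts are intersection numbers in that space, so they do not change
either. The argument applies at every instant of a link-homotopy, and we never need to
know what happens when double points appear or disappear.

The closest earlier topological treatment is Stirling's \cite{Stirling}. He studies the
equivariant self-intersection number over the reduced group, mainly for $n=3$. He
describes link-homotopies by finger, Whitney and cusp moves, and computes the reduced
group with Dwyer's theorem. The recent quandle invariants of Mar\v{c}i\v{c} \cite{Marcic}
are also established move by move.

Several of our ingredients are known, and we include their proofs. Counting double points
in a covering is due to Wall \cite{Wall}; for link maps see \cite{Kirk,Stirling} and
\cite[\S 2.3]{AMY}. Our computation of the reduced group is a direct form of the
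Stallings--Dwyer argument \cite{Stallings,Dwyer}, with Clifford tori used as in
\cite{FT,Stirling}. The treatment of the indeterminacy is Milnor's \cite{Milnor2}, as
adapted in \cite{AMY}. What we have not found elsewhere is Proposition \ref{prop:stable},
which replaces all the moves. It is similar in spirit to Milnor's comparison of nearby
links in \cite{Milnor2}.

\section{Definition of the invariants}\label{sec:def}

All manifolds are oriented, and $n\ge2$. For a link map $f$ we write $K_j=f(S^2_j)$ and
$L=K_1\cup\dots\cup K_n$, and we also refer to $f$ as $L$. We set
$G(L)=\pi_1(S^4\setminus L,x_0)$. An index $i$ is fixed throughout, and
$L_i=L\setminus K_i$.

A link map is \emph{generic} if it is an immersion whose only multiple points are
transverse double points. Any link map is link-homotopic to a generic one, and the
invariants are defined on generic link maps.

\subsection{Basings, reduced groups and positivity}

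\begin{defi}
Let $f$ be smooth. Take an embedded closed disk $D\subset S^4$ such that $f^{-1}(D)$ is a
single point $s\in S^2_j$, at which $f$ meets the interior of $D$ transversely and
positively. Take also a path $c$ in $S^4\setminus L$ from $x_0$ to $\partial D$. The loop
$c\cdot\partial D\cdot c^{-1}$ is a \emph{$j$th meridian}. A \emph{basing} consists of the
point $x_0$ and one meridian $m_j$ for each component.
\end{defi}

A \emph{tail} for $K_j$ is a pair $(\beta,s)$, where $s\in S^2_j$ and $\beta$ is a path
from $x_0$ to $f(s)$ that misses the other components. Two tails are \emph{homotopic} if a
continuous family of tails joins them. A meridian has a tail, obtained by continuing $c$
inside $D$ to $f(s)$. A link-homotopy $(f_t)$ between based link maps is \emph{based} if,
for each $j$, the tails of the two $j$th meridians are joined by a continuous family of
tails for the maps $f_t$. This includes every link-homotopy that fixes the meridians or
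carries them along.

Write $a^h=h^{-1}ah$. If a group $G$ is normally generated by $a_1,\dots,a_m$, its
\emph{reduced group} $\nR G$ is the quotient by the relations $[a_j,a_j^h]=1$, for all $j$
and all $h\in G$. We reduce $G(L_i)$ with respect to meridians. Let $R$ be the reduced
group of the free group on the $x_j$, $j\ne i$.

\begin{lemma}\label{lem:free}
For a generic based link map $L$, the assignment $x_j\mapsto m_j$ defines an isomorphism
$R\to\nR G(L_i)$.
\end{lemma}

This is \cite[Lem.~2.4]{AMY}, where it is traced to Krushkal; see also
\cite[Prop.~7.1]{Stirling}. We prove it in Section \ref{sec:group}. Let
$\phi:G(L_i)\to R$ be the resulting surjection, so that $\phi(m_j)=x_j$.

Let $\Lambda$ be the ring of integer polynomials in non-commuting variables $X_j$,
$j\neq i$, modulo the monomials in which a variable is repeated. The \emph{reduced Magnus
expansion} is the ring homomorphism $E:\Z R\to\Lambda$ with $E(x_j)=1+X_j$. It is a
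classical algebraic fact that $E$ is injective on $R$; see \cite[\S1]{Darne} or
\cite[Prop.~7.10]{Yura}. We need this only for the next definition.

Order the monomials by degree, and lexicographically within each degree. An element
$g\ne1$ of $R$ is \emph{positive} if the first nonzero coefficient of $E(g)-1$ is
positive. The lowest degree parts of $E(g)-1$ and $E(g^{-1})-1$ are opposite, so exactly
one of $g$ and $g^{-1}$ is positive. Let $R^+$ be the set of positive elements.

\begin{nota}
The letters $I,J$ denote nonempty sequences of distinct indices other than $i$, and $X_I$
is the corresponding monomial. We write $J\prec I$ if $J$ is a proper subsequence of $I$.
For $W\in\Lambda$, let $\kappa_W(I)$ be the coefficient of $X_I$ in $W$, and set
\[
D_W(I)=\gcd\{\kappa_W(J)\mid J\prec I\},\qquad
\widetilde\kappa_W(I)=\kappa_W(I)\bmod D_W(I),
\]
with $\gcd\emptyset=0$. Equality of residue classes includes equality of the moduli.
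\end{nota}

\subsection{The invariance theorems}

Let $L$ be generic and based, and let $(\beta,s_i)$ be the tail of $m_i$. Let
$p=f(s)=f(s')$ be a double point of $K_i$, with sign $\ve(p)$. Choose paths
$\alpha,\alpha'$ in $S^2_i$ from $s_i$ to $s,s'$, and put
\[
\ell(s,s')=\beta\cdot f(\alpha)\cdot f(\alpha')^{-1}\cdot\beta^{-1}\in G(L_i).
\]
Since $S^2_i$ is simply connected, the choice of paths does not matter. Note that
$\ell(s',s)=\ell(s,s')^{-1}$. Let $g_p$ be the one of $\phi(\ell(s,s'))^{\pm1}$ that is
positive or trivial. Summing over the double points of $K_i$, define
\begin{equation}\label{eq:S}
S_i(L)=\sum_p\ve(p)(g_p-1)=\sum_{g\in R^+}\rho_L(g)(g-1)\in\Z R,
\qquad \rho_L(g)=\sum_{g_p=g}\ve(p).
\end{equation}

The following are Theorems 2.10, 2.11 and 2.12 and Corollary 2.13 of \cite{AMY}.

\begin{theo}\label{th:based}
The sum $S_i(L)$ is unchanged by based link-homotopies. It vanishes, for every basing, if
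$L$ is link-homotopic to the trivial link.
\end{theo}

\begin{theo}\label{th:kappa}
For every $I$, the class $\widetilde\kappa_L(I;i):=\widetilde\kappa_{E(S_i(L))}(I)$
depends only on the link-homotopy class of $L$, and not on the basing.
\end{theo}

\begin{theo}\label{th:K}
The multisets
\begin{align*}
\mathcal K_i(L)&=\Big\{\Big(\rho_L(g),\sum\nolimits_I\widetilde\kappa_{E(g)}(I)X_I\Big)
 \ \Big|\ g\in R^+,\ \rho_L(g)\neq0\Big\},\\
\mathcal K_L(I;i)&=\big\{\big(\rho_L(g),\widetilde\kappa_{E(g)}(I)\big)
 \ \big|\ g\in R^+,\ \rho_L(g)\neq0\big\}
\end{align*}
depend only on the link-homotopy class of $L$, and not on the basing.
\end{theo}

\begin{remark}
We have spelled out three conventions that are implicit in \cite{AMY}. Monomials are
compared by degree first; otherwise $x_2$ would be positive and $x_2^{x_1}$ would not.
Subsequences are nonempty; otherwise $D_{E(g)}(I)$ would always be $1$. The element $g=1$
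is left out of the multisets; it does not contribute to \eqref{eq:S}, and a cusp changes
its count.
\end{remark}

\subsection{The coefficients as intersection numbers}

Let $N\subset S^4\setminus L_i$ be a connected $4$-dimensional submanifold whose interior
contains $K_i$ and $\beta$. The homomorphism $\pi_1(N,x_0)\to R$ induced by $\phi$ defines
a covering $\widetilde N\to N$, possibly disconnected, with a free left action of $R$. It
has a base point $\tilde x_0$ such that the lift of a loop $\gamma$ from $\tilde x_0$ ends
at $\phi(\gamma)\tilde x_0$. Lifting $\beta$ from $\tilde x_0$ selects a lift
$\tilde f:S^2_i\to\widetilde N$ of the $i$th component.

\begin{lemma}\label{lem:cover}
For $g\in R^+$, the integer $\rho_L(g)$ is the intersection number
$\tilde f\cdot g\tilde f$ in $\widetilde N$.
\end{lemma}

\begin{proof}
Since $g\neq1$, we have $\tilde f(s)=g\tilde f(s')$ exactly when $s\ne s'$, $f(s)=f(s')$
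and $\phi(\ell(s,s'))=g$. Such an intersection is transverse, and has the sign of the
double point below it. Since $g\ne g^{-1}$, a double point with $g_p=g$ gives exactly one
such ordered pair $(s,s')$. The other double points give none.
\end{proof}

\section{Tame link maps}

A point $s$ is \emph{singular} for a smooth link map $f$ if $df_s$ is not injective, or if
$f(s)=f(s')$ for some $s'\neq s$. The other points are \emph{regular}, and they form an
open set. We call $f$ \emph{tame} if it has at most countably many singular points.

\subsection{General position}

\begin{lemma}\label{lem:gp}
Two link-homotopic generic link maps are joined by a link-homotopy $(f_t)$, continuous for
the $C^1$ topology, such that every $f_t$ is tame and all but countably many are generic.
If they are joined by a based link-homotopy, then $(f_t)$ can be taken based.
\end{lemma}

\begin{proof}
Small perturbations keep the components disjoint. They also preserve a family of tails,
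once the paths are extended by short geodesics. So we may take the homotopy smooth, and
then perturb it for $0<t<1$. By Thom's theorem \cite[Thm.~II.4.13]{GG}, the maps whose
multijets are transverse to given submanifolds of the multijet spaces are dense in the
Whitney topology. We apply this to three conditions:
\begin{itemize}
\item a point where $df_t$ is not injective has codimension $3$, with $3$ parameters
$(s,t)$;
\item a non-transverse double point has codimension $5$, with $5$ parameters $(s,s',t)$;
\item a triple point has codimension $8$, with $7$ parameters $(s,s',s'',t)$.
\end{itemize}
Thus the first two occur only countably often, and the third never occurs. Finally, for a
given $t$, the pairs $(s,s')$ giving transverse double points are isolated, hence
countable.
\end{proof}

\subsection{The reduced group of a tame link map}\label{sec:group}

A reduced group is the product of the normal closures of the $a_j$, which are abelian. It
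is therefore nilpotent, by Fitting's theorem. A set that normally generates a nilpotent
group generates it. Hence \emph{$\nR G$ is nilpotent and is generated by the $a_j$}. This
goes back to \cite{Milnor1}; see also \cite[\S2]{BT}.

\begin{lemma}\label{lem:mer}
Let $L$ be a tame link map, with any number of components.
\begin{enumerate}
\item All $j$th meridians are conjugate, and the meridians $m_j$ of any basing normally
generate $G(L)$. Hence they generate $\nR G(L)$.
\item Every tail is homotopic to the tail of a meridian. Two $j$th meridians with
homotopic tails are equal in $\nR G(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The regular points of $S^2_j$ form a connected open set, being the complement of a
countable closed set. Sliding meridian disks along it shows that all $j$th meridians are
conjugate. A loop in $S^4\setminus L$ bounds a singular disk in $S^4$. After a
perturbation, this disk misses the countably many singular values and is transverse to
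$f$. The loop is then a product of meridians and their inverses, one for each intersection
point.

(2) For the first claim, slide the end of the tail to a regular point and push the rest of
the path off $K_j$. Now let $m,m'$ have homotopic tails. Slide the disk of $m$ through
regular points onto that of $m'$. As $S^2_j$ is simply connected, the two tails are now
homotopic with fixed endpoints in the complement of the other components. So $m'=m^h$,
where $h$ bounds a disk missing those components. As in (1), $h$ is a product of $j$th
meridians and their inverses. It therefore commutes with $m$ in $\nR G(L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
The map $R\to\nR G(L_i)$ is onto by Lemma \ref{lem:mer}. It suffices to construct a
homomorphism $\psi:G(L_i)\to R$ with $\psi(m_j)=x_j$, since $\psi$ then factors through
$\nR G(L_i)$ and gives a left inverse.

Put $M=S^4\setminus L_i$. By Alexander duality, $H_1(M)$ is free abelian on the $m_j$. Let
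$B$ be a union of small disjoint open balls around the double points of $L_i$. Each
component of $B\setminus L_i$ is homotopy equivalent to a torus, the Clifford torus, whose
fundamental group is generated by two meridians of one and the same $K_j$.

These tori generate $H_2(M)$. Indeed, the inclusion $L_i\setminus B\subset L_i$ factors
through a disjoint union of $2$-spheres, so it is zero on $H^1$. By Alexander duality,
$H_2(M)\to H_2(M\cup B)$ is zero. By Mayer--Vietoris, $H_2(B\setminus L_i)\to H_2(M)$ is
onto.

Let $R=R_1\supset R_2\supset\cdots$ be the lower central series. We construct
$\psi_k:G(L_i)\to R/R_k$ with $\psi_k(m_j)=x_j$ by induction, starting from the trivial
map $\psi_1$. The extension $R/R_{k+1}\to R/R_k$ is central, with kernel $C=R_k/R_{k+1}$.
The obstruction to lifting $\psi_k$ is the pull-back of its class to
\[
H^2(M;C)=\operatorname{Hom}(H_2(M),C).
\]
On a Clifford torus, $\psi_k$ sends the two generators to conjugates of the same $x_j$.
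These lift to conjugates of $x_j$ in $R/R_{k+1}$, which commute. So $\psi_k$ lifts on each
torus, and the obstruction vanishes.

A lift sends $m_j$ to $x_jc_j$ with $c_j\in C$. Multiplying it by the homomorphism
$G(L_i)\to H_1(M)\to C$ given by $m_j\mapsto c_j^{-1}$ yields $\psi_{k+1}$. As $R$ is
nilpotent, we can take $\psi=\psi_k$ for $k$ large.
\end{proof}

\section{Proof of the invariance theorems}

\subsection{The based case}

The next proposition is the main step. The map $f$ in it need not be generic.

\begin{prop}\label{prop:stable}
Let $f$ be a tame link map with a basing. There is a $C^1$-neighborhood $\mathcal U$ of
$f$ such that the same loops form a basing of every $f'\in\mathcal U$, and $S_i$, computed
with this basing, takes a single value on the generic members of $\mathcal U$.
\end{prop}

\begin{proof}
Let $N\subset S^4\setminus L_i$ be a compact connected $4$-dimensional submanifold whose
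interior contains $K_i$ and the disk and path of $m_i$. Choose loops
$\gamma_1,\dots,\gamma_r$ generating $\pi_1(N,x_0)$. By Lemma \ref{lem:mer}(1), each
$\gamma_k$ is equal in $\nR G(L_i)$ to a word $w_k(m)$ in the $m_j$, $j\ne i$. This means
that there is a homotopy of based loops in $S^4\setminus L_i$,
\begin{equation}\label{eq:witness}
\gamma_k\simeq w_k(m)\cdot u_k,
\end{equation}
where $u_k$ is a product of conjugates of loops of the form $[m_j,m_j^h]^{\pm1}$. Let $Z$
be the union of $N$ and the images of these $r$ homotopies. It is compact and disjoint
from $L_i$.

Take $\mathcal U$ so small that every $f'\in\mathcal U$, with image $L'$, satisfies the
following.
\begin{enumerate}
\item[(a)] The path of each $m_j$ misses $L'$, and its disk meets $f'$ just once,
transversely and positively, on the $j$th component. So the $m_j$ form a basing of $L'$.
\item[(b)] $L'_i$ misses $Z$.
\item[(c)] The $i$th component of $f'$ with its tail is homotopic, in the interior of $N$,
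to the $i$th component of $f$ with its tail.
\end{enumerate}

Let $f'\in\mathcal U$ be generic, with associated map $\phi':G(L'_i)\to R$. By (b), the
relations \eqref{eq:witness} hold in $G(L'_i)$. By (a), $\phi'(m_j)=x_j$, so
$\phi'(u_k)=1$ and
\[
\phi'(\gamma_k)=w_k(x).
\]
Thus the homomorphism $\pi_1(N,x_0)\to R$, and with it the covering $\widetilde N$, does
not depend on $f'$. By (c), the lift $\tilde f'$ is homotopic in $\widetilde N$ to the
lift $\tilde f$ of the $i$th component of $f$. Lemma \ref{lem:cover} and the homotopy
invariance of intersection numbers now give
\[
\rho_{L'}(g)=\tilde f'\cdot g\tilde f'=\tilde f\cdot g\tilde f\qquad(g\in R^+).
\]
The right-hand side does not depend on $f'$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{th:based}]
By Lemma \ref{lem:mer}(2), the map $\phi$ depends only on the homotopy classes of the
tails of the basing. The same is true of the elements $\ell(s,s')$, and hence of $S_i$.

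Take a based link-homotopy $(f_t)$ as in Lemma \ref{lem:gp}. Let $T\subset[0,1]$ be the
dense set of times at which $f_t$ is generic. For $t\in T$, the given tails determine a
value $\sigma(t)$ of $S_i$.

Fix any $t_0\in[0,1]$, and choose a basing of $f_{t_0}$ whose tails are homotopic to the
given ones. These homotopies of tails are compact and avoid the other components. So they
persist for $t$ near $t_0$, after extending each path by the track of its endpoint. Thus
this one basing computes $\sigma(t)$ for all $t\in T$ near $t_0$. By Proposition
\ref{prop:stable}, $\sigma$ is constant on $T$ near $t_0$. Since $T$ is dense and $[0,1]$
is connected, $\sigma(0)=\sigma(1)$.
\end{proof}

\subsection{The unbased case}

Call an automorphism of $R$ \emph{conjugating} if it sends each $x_j$ to a conjugate of
$x_j$. These automorphisms form a group, which contains the inner ones and acts linearly
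on $\Z R$.

\begin{lemma}\label{lem:alg}
Let $\theta$ be conjugating. Then
$\widetilde\kappa_{E(\theta z)}(I)=\widetilde\kappa_{E(z)}(I)$ for all $z\in\Z R$ and all
$I$. Moreover $\theta(R^+)=R^+$.
\end{lemma}

\begin{proof}
Write $\theta(x_j)=x_j^{h_j}$, and put $W=E(z)$ and $W'=E(\theta z)$. Then $W'$ is
obtained from $W$ by the substitution $X_j\mapsto E(h_j)^{-1}X_jE(h_j)$, which is a ring
endomorphism of $\Lambda$. Each $E(h_j)^{\pm1}$ has constant term $1$. So the substitution
sends $X_J$ to $X_J$ plus an integer combination of monomials $X_I$ with $J\prec I$. Hence
\begin{equation}\label{eq:cong}
\kappa_{W'}(I)\equiv\kappa_W(I)\pmod{D_W(I)}.
\end{equation}
For $J\prec I$, the integer $D_W(I)$ divides both $\kappa_W(J)$ and $D_W(J)$, so it
divides $\kappa_{W'}(J)$ by \eqref{eq:cong}. Thus $D_W(I)$ divides $D_{W'}(I)$. Using
$\theta^{-1}$ gives the converse, which proves the first claim.

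Now take $z=g\in R\setminus\{1\}$. We have $D_W(I)=0$ for every $I$ up to and including
the first one with $\kappa_W(I)\ne0$. By \eqref{eq:cong}, $E(g)-1$ and $E(\theta g)-1$
have the same first nonzero term.
\end{proof}

\begin{prop}\label{prop:orbit}
Let $L$ and $L'$ be link-homotopic generic link maps, with arbitrary basings. Then
$S_i(L')=\theta(S_i(L))$ for some conjugating automorphism $\theta$.
\end{prop}

\begin{proof}
First compare two basings of the same link map, using primes for the second. Moving the
base point along a path in $S^4\setminus L$ does not affect $S_i$, so we may assume that
they share $x_0$. By Lemma \ref{lem:free}, $\phi'=\theta_0\circ\phi$ for an automorphism
$\theta_0$ of $R$. It is conjugating, because $m_j$ is conjugate to $m'_j$.

Next, $\ell'(s,s')=\delta\,\ell(s,s')\,\delta^{-1}$, where
$\delta=\beta'\cdot f(\alpha_0)\cdot\beta^{-1}$ and $\alpha_0$ is a path in $S^2_i$ from
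$s'_i$ to $s_i$. The loop $\delta$ is the same for all double points. So
$\phi'(\ell'(s,s'))=\theta(\phi(\ell(s,s')))$ for a single conjugating $\theta$. Since
$\theta$ preserves $R^+$, we get $g'_p=\theta(g_p)$ for all $p$. This settles the case of
a change of basing.

The orbit of $S_i$ under conjugating automorphisms is therefore defined without a basing.
Take a link-homotopy from $L$ to $L'$ as in Lemma \ref{lem:gp}. For any $t_0$, apply
Proposition \ref{prop:stable} to any basing of $f_{t_0}$. It shows that the orbit is the
same at all generic times near $t_0$. As before, the orbits at times $0$ and $1$ agree.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:kappa} and \ref{th:K}, and end of the proof of
Theorem \ref{th:based}]
Let $L$, $L'$ and $\theta$ be as in Proposition \ref{prop:orbit}. Lemma \ref{lem:alg} with
$z=S_i(L)$ gives Theorem \ref{th:kappa}.

For $g\in R^+$, the integer $\rho_L(g)$ is the coefficient of $g$ in $S_i(L)$. So $\theta$
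is a permutation of $R^+$ with $\rho_{L'}(\theta g)=\rho_L(g)$. Lemma \ref{lem:alg} with
$z=g$ gives $\widetilde\kappa_{E(\theta g)}(I)=\widetilde\kappa_{E(g)}(I)$ for all $I$.
Hence $\theta$ matches the multisets of $L$ with those of $L'$ entry by entry, which is
Theorem \ref{th:K}.

Finally, the trivial link has no double points. If $L$ is the trivial link, then
$S_i(L')=\theta(0)=0$ for every basing of $L'$.
\end{proof}

\section{Closing remarks}

In Proposition \ref{prop:stable}, the limiting map $f$ is only asked to have a reduced
group generated by meridians. Lemma \ref{lem:free} is applied to its generic neighbors
alone. This is why no local model is needed at the non-generic times, and why the
complement of the trace in $S^4\times[0,1]$ never appears.

Our argument concerns link maps of spheres in $S^4$, which is the setting of Theorems
\ref{th:based}--\ref{th:K}. The method of \cite{AMY} also applies to abstract
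cut-diagrams, which need not come from link maps, and we make no claim about those.
Examples, a method of computation, and a discussion of surfaces of higher genus can be
found in \cite[\S\S5--6]{AMY}.

\begin{thebibliography}{99}

\bibitem{AMW} B.~Audoux, J.-B.~Meilhan and E.~Wagner,
\emph{On codimension two embeddings up to link-homotopy},
J. Topol. 10 (2017), 1107--1123.

\bibitem{AMYcut} B.~Audoux, J.-B.~Meilhan and A.~Yasuhara,
\emph{Milnor-type invariants for surface-links and cut-diagrams}, arXiv:2109.14578.

\bibitem{AMY} B.~Audoux, J.-B.~Meilhan and A.~Yasuhara,
\emph{Higher order Kirk invariants of link maps}, arXiv:2311.03015.

\bibitem{BT} A.~Bartels and P.~Teichner,
\emph{All two dimensional links are null homotopic}, Geom. Topol. 3 (1999), 235--252.

\bibitem{Darne} J.~Darn\'e,
\emph{Milnor invariants of braids and welded braids up to homotopy},
Algebr. Geom. Topol. 24 (2024), 1277--1320.

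\bibitem{Dwyer} W.~G.~Dwyer,
\emph{Homology, Massey products and maps between groups},
J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{FR} R.~Fenn and D.~Rolfsen,
\emph{Spheres may link homotopically in $4$-space},
J. London Math. Soc. (2) 34 (1986), 177--184.

\bibitem{FT} M.~H.~Freedman and P.~Teichner,
\emph{$4$-manifold topology I: Subexponential groups},
Invent. Math. 122 (1995), 509--529.

\bibitem{GG} M.~Golubitsky and V.~Guillemin,
\emph{Stable mappings and their singularities},
Grad. Texts in Math. 14, Springer, 1973.

\bibitem{Kirk} P.~Kirk, \emph{Link maps in the four sphere},
in Differential topology (Siegen, 1987), Lecture Notes in Math. 1350, Springer, 1988,
31--43.

\bibitem{Marcic} L.~Mar\v{c}i\v{c},
\emph{Quandle link-homotopy invariants of surfaces}, arXiv:2612.09001.

\bibitem{Milnor1} J.~Milnor, \emph{Link groups}, Ann. of Math. (2) 59 (1954), 177--195.

\bibitem{Milnor2} J.~Milnor, \emph{Isotopy of links},
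in Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Roseman} D.~Roseman,
\emph{Reidemeister-type moves for surfaces in four-dimensional space},
Banach Center Publ. 42 (1998), 347--380.

\bibitem{ST} R.~Schneiderman and P.~Teichner,
\emph{The group of disjoint $2$-spheres in $4$-space},
Ann. of Math. (2) 190 (2019), 669--750.

\bibitem{Stallings} J.~Stallings, \emph{Homology and central series of groups},
J. Algebra 2 (1965), 170--181.

\bibitem{Stirling} S.~Stirling, \emph{Three-component link homotopy}, arXiv:2307.08836.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem{Yura} E.~Yurasovskaya, \emph{Homotopy string links over surfaces},
PhD thesis, University of British Columbia, 2008.

\end{thebibliography}

\end{document}
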